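# A short proof of symbolic dynamics for the rotating N-centre problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soave proved that the slowly rotating planar $N$-centre problem, at small negative Jacobi constant, has collision-free periodic orbits that separate the centres according to prescribed sequences of partitions. We give a short, self-contained proof of a slightly stronger theorem. The partitions are the nontrivial deck transformations of a branched cover of the plane, and on this cover the separating arcs are ordinary shortest paths.

## 1. Introduction

Fix $N\ge3$, distinct centres $c_1,\dots,c_N\in\mathbb C$, masses $m_j>0$, and $\alpha\in[1,2)$. In a frame rotating with the centres at angular velocity $\nu$, a test particle with Jacobi constant $h$ satisfies

$$
\ddot z+2\nu i\dot z=\nabla\Phi_\nu(z),\qquad \tfrac12|\dot z|^2-\Phi_\nu(z)=h,\qquad
\Phi_\nu=\frac{\nu^2|z|^2}{2}+\sum_j\frac{m_j}{\alpha|z-c_j|^\alpha}.\tag{1}
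$$

Let $\mathcal P$ be the set of unordered partitions of the centres into two nonempty classes. Let $e_j\in\mathcal P$ be the partition that isolates $c_j$.

Given $R,\delta>0$, say that a solution *follows* $(P_k)\in\mathcal P^{\mathbb Z}$ if it is collision-free, meets the circle $|z|=R$ exactly at times $\dots<t_0<t_1<\cdots$, always transversally, and has these properties:

- On $(t_{2k},t_{2k+1})$ it lies outside the circle, and $|z(t_{2k})-z(t_{2k+1})|<\delta R$.
- On $[t_{2k+1},t_{2k+2}]$ it is a simple arc in the disc $|z|\le R$. It cuts the disc into two parts, which contain the two classes of $P_k$.

Call a closed shift-invariant set $\Omega\subset\mathcal P^{\mathbb Z}$ *admissible* if either $\alpha>1$, or $\Omega$ contains no sequence satisfying

$$
P_0\in\{e_1,\dots,e_N\}\quad\text{and}\quad P_{-k}=P_k\ \text{ for all }k.\tag{$*$}
$$

**Theorem.** *For every $\delta>0$ there is $\bar h<0$ with the following property. For each $h\in(\bar h,0)$ there is a radius $R=R(h)$, and for each admissible $\Omega$ there is $\bar\nu=\bar\nu(h,\Omega)>0$, such that for $|\nu|<\bar\nu$:*

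**(a)** *Every sequence in $\Omega$ is followed by a solution of (1). If the sequence has period $n$, the solution can be chosen with period $t_{2n}-t_0$.*

**(b)** *The first return map $\mathfrak R$ to outward crossings of $|z|=R$ has a compact invariant set $\Pi$ of collision-free orbits. There is a continuous surjection $\pi:\Pi\to\Omega$ that semiconjugates $\mathfrak R$ to the shift.*

### Soave's results as special cases

Theorems 1.1–1.3 and Corollary 1.4 of [S] follow from three choices of $\Omega$.

1. For $\alpha=1$ and $N\ge4$, take $\Omega=(\mathcal P\setminus\{e_1,\dots,e_N\})^{\mathbb Z}$.
2. For $\alpha=1$ and $N=3$, write $j$ for $e_j$. Take all concatenations of the blocks $1123$ and $2231$, together with their shifts. Each block contains $123$ or $231$. The reversed words $321$ and $132$ never occur, since $32$ is always followed by $2$ and $3$ is always preceded by $2$. Thus $\Omega$ is admissible. To obtain the full shift on the two blocks, restrict $\mathfrak R^4$ to the points whose sequence has a block starting at index $0$.
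3. For $\alpha>1$, take $\Omega=\mathcal P^{\mathbb Z}$.

### Previous work

The case $\nu=0$ is due to Soave and Terracini [ST1, ST2]. They introduced the splitting into inner minimisers and nearly radial outer arcs, the use of winding numbers modulo 2, and the minimisation over junction points. They also proved that, for $\nu=0$, collision-free inner minimisers have no self-intersections and collisions force a symmetric sequence.

Soave's proof for $\nu\ne0$, the only one I know, uses those results. It adds a Finsler length, Finsler normal neighbourhoods, and two continuity lemmas as $\nu\to0$. The later paper [BCT] applies the same broken-geodesic scheme to fixed anisotropic centres.

Branched covers are a classical tool at positive energy [B, KK, BK]. The cone comparison in Lemma 2 below is the one used by Bolotin and Kozlov [BK, §5].

### What is new

We keep the splitting into inner and outer arcs and the Finsler length. The proof is shortened in four ways.

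- **The inner problem has no topological constraint.** We use a cover whose deck group is $\mathcal P\cup\{0\}$. It encodes the partitions and settles the local analysis of collisions, also for $\nu\ne0$.
- **Inner arcs need no angular momentum estimate.** The minimal inner length is almost constant, and this alone keeps the junction points away from the boundary of their domain.
- **Normal neighbourhoods are not needed.** We use an upper support function, as is customary in Aubry–Mather theory.
- **One compactness argument finishes the proof.** It replaces the three cases and the two continuity lemmas of [S], and it also gives (b).

The conclusion is also stronger. It covers every admissible $\Omega$, and the inner arcs are simple. In [S] they may intersect themselves, and separation is defined by the parities of winding numbers.

No result of the papers above is used. Besides basic facts on differential equations, coverings and the calculus of variations, we need one textbook fact [BCS]: a smooth Riemannian norm plus a smooth one-form of norm less than 1 is a Finsler metric, and its shortest paths are smooth geodesics after reparametrisation.

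## 2. Scaling and outer arcs

Put

$$
M=\sum_j m_j,\qquad \varepsilon=(\alpha|h|/M)^{1/\alpha},\qquad \omega=\frac{\nu}{\varepsilon\sqrt{|h|}},\qquad a_j=\frac{m_j}{M},\qquad b_j=\varepsilon c_j .
$$

Multiply lengths by $\varepsilon$ and time by $\varepsilon\sqrt{|h|}$. Then (1) becomes

$$
\ddot z+2\omega i\dot z=\nabla W,\qquad |\dot z|^2=2W,\tag{2}
$$

where

$$
W=U+\tfrac12\omega^2|z|^2-1,\qquad U=\sum_j a_j|z-b_j|^{-\alpha}.
$$

Solutions of (2) are the zero-energy solutions of the Lagrangian

$$
L=\tfrac12|\dot z|^2+\omega\langle iz,\dot z\rangle+W.
$$

The momentum conjugate to the polar angle is $J=\langle\dot z+\omega iz,iz\rangle$. At $\varepsilon=\omega=0$ we have $W=|z|^{-\alpha}-1$, and $J$ is conserved.

Fix $\rho>0$ with $(2\rho)^\alpha<1-\alpha/2$, and put

$$
C=\{|z|=\rho\},\qquad D=\{|z|\le2\rho\}.
$$

We assume $0<\varepsilon\le\varepsilon_0$ and $|\omega|\le\varepsilon_0$. The number $\varepsilon_0\le\frac12$ depends only on $\alpha$, the centres, the masses and $\delta$. It will be decreased finitely many times.

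For $\varepsilon_0$ small, $|b_j|<\sqrt\varepsilon<\rho$ and

$$
1\le U/2\le W\le U\quad\text{on }D.\tag{3}
$$

Moreover, solutions of (2) satisfy

$$
\frac{d^2}{dt^2}\frac{|z|^2}{2}=2W+\langle z,\nabla W\rangle-2\omega\langle z,i\dot z\rangle>0
\quad\text{when }\rho\le|z|\le2\rho.\tag{4}
$$

Indeed, at $\varepsilon=\omega=0$ this expression equals $(2-\alpha)|z|^{-\alpha}-2$, which is positive on that closed annulus.

We denote points of $C$ by their angles in $\mathbb R/2\pi\mathbb Z$. It suffices to prove the theorem for small $\delta$.

**Lemma 1.** *Let $\delta$, and then $\varepsilon_0$, be small. For $|\psi-\theta|\le\delta$ there is a solution of (2) from $\theta$ to $\psi$ that is transversal to $C$ at its ends and lies outside $C$ in between. This* outer arc *and its duration depend smoothly on $(\theta,\psi,\varepsilon,\omega)$. Its action $S(\theta,\psi)=\int L\,dt$ satisfies*

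$$
dS=J_{\rm end}\,d\psi-J_{\rm start}\,d\theta,\qquad S(\theta,\theta\pm\delta)>S(\theta,\theta)+\kappa,\tag{5}
$$

*where $\kappa>0$ is independent of $\theta,\varepsilon,\omega$.*

*Proof.* Launch a solution outwards from $\theta$ with $J=\ell$. When $\varepsilon=\omega=\ell=0$, it moves radially to $|z|=1$, stops, and returns transversally to $C$. For nearby values, the first return time $T$ and the angle $\Theta$ swept are therefore smooth functions of $(\theta,\ell,\varepsilon,\omega)$.

At $\varepsilon=\omega=0$ we have $\Theta=\ell\int_0^T|z|^{-2}dt$, so $\partial_\ell\Theta>0$ at $\ell=0$. The implicit function theorem solves $\Theta=\psi-\theta$ for $\ell$, uniformly in $\theta$ by compactness.

The formula for $dS$ is the first variation formula. It has no $dT$ term because the energy is zero. At $\varepsilon=\omega=0$, the action depends only on $\psi-\theta$, and its derivative $\ell$ has the sign of $\psi-\theta$. This gives the inequality in (5) for some $\kappa>0$, and it persists for small $\varepsilon,\omega$. ∎

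## 3. The cover and the inner arcs

### Partitions as deck transformations

Let

$$
G=\mathbb Z_2^N/\langle(1,\dots,1)\rangle .
$$

A vector of zeros and ones, up to exchanging the two digits, is an unordered partition. Thus $\mathcal P=G\setminus\{0\}$, and the $e_j$ are the classes of the standard basis vectors.

Winding numbers modulo 2 define a surjection $\pi_1(\mathbb C\setminus\{b_1,\dots,b_N\})\to G$. Take the corresponding cover with deck group $G$. Over a small punctured disc about $b_j$, each component is a double cover

$$
z=b_j+w^2,
$$

on which $e_j$ acts by $w\mapsto-w$. Adding the *branch points* $w=0$ gives a smooth surface $\Sigma$, with projection $z:\Sigma\to\mathbb C$.

A loop around all the centres has class $\sum e_j=0$. Hence the part of $\Sigma$ over $\{|z|\ge\sqrt\varepsilon\}$ consists of disjoint copies $E_g$, $g\in G$, of that region. We call them *sheets*, and label them so that $P$ maps $E_g$ to $E_{g+P}$.

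Consider a collision-free planar path with ends on $C$, and close it by an arc of $C$. By construction, **its winding numbers modulo 2 represent $P$ exactly when its lifts go from $E_g$ to $E_{g+P}$.**

### The flow on the cover

Put $\Sigma^*=\Sigma$ if $\alpha=1$. If $\alpha>1$, let $\Sigma^*$ be $\Sigma$ without its branch points. Change time by $d\tau=U\,dt$, and write $'=d/d\tau$. At zero energy this amounts to dividing the Hamiltonian by $U$. Solutions of (2) thus become zero-energy solutions of

$$
\hat L=\tfrac12U|z'|^2+\omega\langle iz,z'\rangle+W/U .
$$

This is a smooth $G$-invariant Lagrangian on $T\Sigma^*$ with positive definite kinetic energy. To check this at a branch point when $\alpha=1$, note that $|w|^2U$ is smooth and positive there. Hence $U|dz|^2=4|w|^2U|dw|^2$ is a smooth Riemannian metric, and $1/U$ and $W/U$ are smooth functions. This is Levi-Civita's regularisation.

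An *orbit* will mean a solution of $\hat L$ on $\Sigma^*$ with zero energy, that is, with

$$
U|z'|^2=2W/U.\tag{6}
$$

For a path in $\Sigma$ whose projection is Lipschitz and lies in $D$, define its *length* as $\int F(z,z')$, where

$$
F(z,v)=\sqrt{2W}\,|v|+\omega\langle iz,v\rangle
$$

and $F(b_j,0)=0$. By (3),

$$
\tfrac12\sqrt U\,|v|\le F(z,v)\le2\sqrt U\,|v|.\tag{7}
$$

On the part of $\Sigma^*$ over $D$, the function $F$ is a smooth Riemannian norm plus a one-form of norm less than 1. The difference

$$
\hat L-F=\tfrac12\big(\sqrt U|z'|-\sqrt{2W/U}\big)^2
$$

vanishes to second order on (6). Therefore geodesics of $F$, parametrised by (6), are orbits. This is the Maupertuis principle.

### Shortest paths

For $P\in\mathcal P$, let $d_P(\psi,\theta)$ be the infimum of the lengths of paths over $D$ from the point $\psi\in C$ in $E_g$ to the point $\theta\in C$ in $E_{g+P}$. It does not depend on $g$. A minimising path is called an *inner arc*.

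**Lemma 2.** *For $\varepsilon_0$ small, the following hold.*

1. *As $(\varepsilon,\omega)\to0$, the function $d_P$ tends uniformly to a constant.*
2. *The infimum is attained and is continuous in $(\psi,\theta,\omega)$.*
3. *For fixed $\varepsilon$, all inner arcs with $|\omega|\le\varepsilon_0$ lie in one compact subset of $\Sigma^*$.*
4. *Inner arcs, parametrised by (6), are orbits of uniformly bounded duration. Their projections are transversal to $C$ at the ends and lie strictly inside $C$ in between.*

*Proof.* (1) Put $u(r)=\int_0^r\sqrt{2(s^{-\alpha}-1)}\,ds$, which is finite because $\alpha<2$. As $(\varepsilon,\omega)\to0$,

$$
F(z,v)=(1+o(1))\,u'(|z|)\,|v|\quad\text{uniformly on }\sqrt\varepsilon\le|z|\le2\rho .
$$

A path joining different sheets must enter $|z|<\sqrt\varepsilon$. If its ends lie over $C$ and its largest radius is $r$, then $|z|$ traverses $[\sqrt\varepsilon,r]$ at least twice. Hence

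$$
\text{length}\ \ge\ 2u(r)-o(1)\ \ge\ 2u(\rho)-o(1).\tag{8}
$$

For the upper bound, lift the polygon with successive vertices

$$
\rho e^{i\psi},\ 0,\ b_1,\ \dots,\ b_N,\ 0,\ \rho e^{i\theta},
$$

starting in $E_g$. The vertex over $b_j$ is fixed by $e_j$, so we may apply $e_j$ to the part of the lift after that vertex. Since the $e_j$ generate $G$, we can make the lift end in $E_{g+P}$.

The two radial pieces in $|z|\ge\sqrt\varepsilon$ have total length $2u(\rho)+o(1)$. The remainder consists of $N+3$ segments of Euclidean length $O(\sqrt\varepsilon)$. By (7) and $\sqrt U\le\sum_j|z-b_j|^{-\alpha/2}$, any segment of Euclidean length $s$ has length $O(s^{1-\alpha/2})$. Thus $d_P=2u(\rho)+o(1)$.

(2) Parametrise a minimising sequence on $[0,1]$ with constant Euclidean speeds. These speeds are bounded by (3) and (7). The part of $\Sigma$ over $D$ is compact in the lifted Euclidean length metric. By Arzelà–Ascoli, a subsequence converges uniformly, and we may assume that the projected velocities converge weakly in $L^2$.

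The integral $\int\langle iz,z'\rangle$ is continuous under this convergence. The integral $\int\sqrt{2W}|z'|$ is lower semicontinuous, being the supremum over $K$ of the lower semicontinuous integrals $\int\min(K,\sqrt{2W})|z'|$. So the limit is a minimiser.

Appending arcs of $C$ shows that $d_P$ is Lipschitz in $(\psi,\theta)$, uniformly in $\omega$. Changing $\omega$ to $\tilde\omega$ multiplies $F$ by a factor $1+O(|\omega-\tilde\omega|)$, uniformly over $D$. This proves continuity.

(3) Only $\alpha>1$ needs proof. Near a branch point, use the locally defined coordinate $\zeta=w^{2-\alpha}$. As $w\to0$,

$$
F=(c+o(1))\,|d\zeta|
$$

for a constant $c>0$, uniformly in $\omega$. The metric $|d\zeta|$ is a flat cone of total angle $2\pi(2-\alpha)<2\pi$.

Put $\lambda=\sin((2-\alpha)\pi/2)<1$. On this cone, any two points of the circle $|\zeta|=s$ are joined by a chord of length at most $2\lambda s$. A path between them that reaches $|\zeta|\le(1-\lambda)s/2$ has length at least $(1+\lambda)s>2\lambda s$. For a small fixed $s$, the chord is therefore also strictly shorter for $F$. Hence no inner arc enters $|\zeta|\le(1-\lambda)s/2$.

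(4) Since $d_P=2u(\rho)+o(1)$, inequality (8) shows that inner arcs do not reach $|z|=2\rho$. They lie in $\Sigma^*$ by part 3. They are therefore geodesics of $F$, and hence orbits.

By inequality (4), $|z|$ has no interior maximum with value at least $\rho$, so $|z|<\rho$ between the ends. A tangency to $C$ at an end would force $|z|>\rho$ nearby, by the same inequality. Thus both ends are transversal.

Finally, (3), (6) and (7) give $F(z,z')\ge\frac12$. The $\tau$-duration is at most $2d_P$. ∎

## 4. Gluing

Using Lemma 2(1), decrease $\varepsilon_0$ one last time so that

$$
\max d_P-\min d_P<\kappa\qquad\text{for every }P\in\mathcal P.\tag{9}
$$

A *link* with symbol $P$ consists of an outer arc from $\theta$ to $\psi$, lifted to a sheet $E_g$, followed by an inner arc from $\psi$ in $E_g$ to $\theta^+$ in $E_{g+P}$. We require that

$$
\psi\ \text{ minimises }\ S(\theta,\cdot)+d_P(\cdot,\theta^+)\ \text{ on }[\theta-\delta,\theta+\delta].\tag{10}
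$$

A *chain* is an orbit $\gamma:\mathbb R\to\Sigma^*$ made of consecutive links indexed by $\mathbb Z$, with link $0$ starting in $E_0$ at time $0$. Its *itinerary* is its sequence of symbols.

**Lemma 3.** *Every link is an orbit. Every $n$-periodic sequence in $\mathcal P^{\mathbb Z}$ is the itinerary of a chain whose projection repeats after $n$ links.*

*Proof.* In a link we have $|\psi-\theta|<\delta$. Indeed, by (5) and (9), the choice $\psi=\theta$ gives a smaller value in (10) than $\psi=\theta\pm\delta$.

Let $J_{\rm out}$ and $J_{\rm in}$ be the momenta of the outer and inner arcs at their junction $\psi$. Deform the inner arc near its initial point into a smooth family of paths starting at $\psi+s$. Their lengths $f(s)$ satisfy

$$
f(s)\ge d_P(\psi+s,\theta^+),
$$

with equality at $s=0$. The first variation formula gives $f'(0)=-J_{\rm in}$, since $\partial_vF=\dot z+\omega iz$ along solutions.

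The smooth function $S(\theta,\psi+s)+f(s)$ therefore has a local minimum at $s=0$, and (5) gives $J_{\rm out}=J_{\rm in}$. So the two velocities have the same tangential component. They also have the same norm, and both point inwards. They are equal, and the link is an orbit.

Given an $n$-periodic sequence $(P_k)$, minimise the continuous function

$$
\sum_{k\in\mathbb Z/n\mathbb Z}\big[S(\theta_k,\psi_k)+d_{P_k}(\psi_k,\theta_{k+1})\big]
$$

over the compact set where all $|\psi_k-\theta_k|\le\delta$. Choose corresponding outer and inner arcs and repeat them periodically. Apply deck transformations so that outer arc $k$ lies in $E_{g_k}$, where $g_0=0$ and $g_{k+1}=g_k+P_k$.

Each $\psi_k$ satisfies (10), so this is a concatenation of links, and all $|\psi_k-\theta_k|<\delta$. We can therefore also vary each $\theta_k$ freely. The same first variation argument matches the velocities at $\theta_k$, where both point outwards. The concatenation is a chain. ∎

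## 5. Compactness and collisions

From now on $\varepsilon\in(0,\varepsilon_0]$ is fixed. Let $X$ be the set of pairs $(\omega,\gamma)$, where $|\omega|\le\varepsilon_0$ and $\gamma$ is a chain for that value of $\omega$. We use $C^1$ convergence of chains on bounded time intervals.

**Lemma 4.** *The space $X$ is compact. Each junction time and each symbol is a continuous function on $X$.*

*Proof.* By Lemma 1, Lemma 2(3) and (6), all chains stay in one compact subset of $T\Sigma^*$. There the equations of motion are smooth, also in $\omega$. The durations of links lie between two positive constants.

Given a sequence in $X$, take a diagonal subsequence along which $\omega$, the initial state, and each junction time, junction angle and symbol converge. By continuous dependence, the chains converge to an orbit $\gamma$.

Limits of outer arcs are outer arcs, by Lemma 1. Limits of inner arcs are inner arcs, because length is continuous under $C^1$ convergence and $d_P$ is continuous. Condition (10) passes to the limit by continuity of $S$ and $d_P$. Thus $\gamma$ is a chain with the limiting junction times and symbols.

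These data are determined by $\gamma$: the junction times are exactly the times when $|z|=\rho$, and the symbols record the changes of sheet. So the subsequence argument also proves their continuity. ∎

Call a chain *good* if the projection of its inner arc number $0$, including the endpoints, avoids the centres and is injective.

**Lemma 5.** *If $\Omega$ is admissible, every chain with $\omega=0$ and itinerary in $\Omega$ is good.*

*Proof.* Suppose that inner arc $0$ meets a branch point over $b_j$ at time $\tau_0$. Then $\alpha=1$. Since $\omega=0$, the curve $e_j\gamma(2\tau_0-\tau)$ is also an orbit. It has the same position and velocity as $\gamma$ at $\tau_0$, because $e_j$ acts by $w\mapsto-w$. Hence

$$
\gamma(2\tau_0-\tau)=e_j\gamma(\tau)\qquad\text{for all }\tau.
$$

This reflection exchanges outer arcs $k$ and $1-k$. If outer arc $k$ lies in $E_{g_k}$, then $g_{1-k}=g_k+e_j$. Since $P_k=g_k+g_{k+1}$, we obtain $P_0=e_j$ and $P_{-k}=P_k$ for all $k$. This is $(*)$, contrary to admissibility. So the arc is collision-free.

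Next suppose that $z(a)=z(b)$ for two times $a<b$ on this arc. Traverse the loop backwards, replacing $z(\tau)$ by $z(a+b-\tau)$ on $[a,b]$. This preserves winding numbers modulo 2. It also preserves length, because $\omega=0$. The new curve therefore lifts to an inner arc with the same endpoints.

Together with the original outer arc it forms a link, which is an orbit by Lemma 3. Two orbits that share an outer arc coincide. Hence $z(\tau)=z(a+b-\tau)$ on $[a,b]$, and the velocity vanishes at $(a+b)/2$. This contradicts (6), since $W>0$ on $D$. ∎

### Proof of the theorem

Set $\bar h=-M\varepsilon_0^\alpha/\alpha$. Fix $h\in(\bar h,0)$, which fixes $\varepsilon$, and put $R=\rho/\varepsilon$.

Being good is an open condition in $X$. Indeed, the junction times are continuous, and a $C^1$-small perturbation of a regular simple compact arc that avoids the centres has the same properties.

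The pairs in $X$ that have itinerary in $\Omega$ and are not good thus form a compact set. By Lemma 5, none of them has $\omega=0$. Hence there is $\bar\omega\in(0,\varepsilon_0]$ such that none has $|\omega|<\bar\omega$. Put

$$
\bar\nu=\bar\omega\,\varepsilon\sqrt{|h|},
$$

and fix $|\omega|<\bar\omega$.

We can *shift* a chain by moving the origin of time to the start of another link and applying a deck transformation. Since $\Omega$ is shift-invariant, every inner arc of every chain with itinerary in $\Omega$ projects to a collision-free simple arc.

Closing projected inner arc $k$ by an arc of $C$ gives a Jordan curve. Its winding numbers modulo 2 represent $P_k$, so it encloses exactly one of the two classes of $P_k$. After undoing the time change and the scaling, the projected chain is a solution of (1) that follows its itinerary.

By Lemma 4, the itineraries of all chains for this $\omega$ form a closed subset of $\mathcal P^{\mathbb Z}$. By Lemma 3, this subset contains the periodic sequences, which are dense. So every sequence is an itinerary. Together with the periodic chains of Lemma 3, this proves (a).

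For (b), let $\Pi$ be the set of initial planar states $(z(0),\dot z(0))$ of chains with itinerary in $\Omega$. The initial state determines the chain, so $\Pi$ is homeomorphic to this compact set of chains. Shifting by one link is a homeomorphism by Lemma 4, and it corresponds to the first return map $\mathfrak R$. The itinerary map $\pi:\Pi\to\Omega$ is continuous and surjective, and it intertwines $\mathfrak R$ with the shift. ∎

**Remark.** For $\alpha>1$, chains are collision-free for all $|\omega|\le\varepsilon_0$, and Lemma 5 is needed only to make the inner arcs simple. With separation understood by parities, as in [S], the theorem therefore holds in the explicit range

$$
|\nu|\le\varepsilon_0(\alpha/M)^{1/\alpha}\,|h|^{(\alpha+2)/(2\alpha)},
$$

where $\varepsilon_0$ is independent of $h$.
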